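\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Spread paths and percolation in arbitrary environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
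\maketitle

\begin{abstract}
We give a general criterion for inhomogeneous oriented percolation on layered
graphs of polynomial growth. Each vertex $x$ is open with probability
$p^{\ell(x)}$, where the lengths $\ell(x)$ are arbitrary. Percolation occurs for
$p$ close to one as soon as some random path is unlikely to contain any prescribed
set of vertices, in the sense that each vertex costs a factor exponential in its
length and each time gap costs some positive power of that gap. Without the gap
factors the condition is necessary. The criterion is a Kahn--Kalai theorem without
the logarithm for infinite paths, and it extends the method of unpredictable paths
from summable profiles to all polynomial ones. As a consequence, percolation in a
random environment follows from an exponential moment bound along one random walk,
with no assumption of mixing or stationarity. This contains Hoffman's theorem on
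stretched lattices. We also determine which deterministic sequences of layers allow
oriented percolation, and answer a question of Hil\'ario, S\'a, Sanchis and Teixeira
on the Manhattan Cox model with unbounded radii.
\end{abstract}

\section{Introduction}

One way to prove that a graph percolates is to find in it a random path that is hard
to guess. If the number of intersections of two independent copies has an
exponential tail, a second moment computation produces an infinite open path for
$p$ close to one \cite{CD,BPP}. Jonasson, Mossel and Peres \cite{JMP} used this
method for the randomly stretched lattice in dimension three. It forces the graph
to be transient, so it gives nothing in the plane. There, the theorems of Hoffman
\cite{Hof} on stretched lattices and of Kesten, Sidoravicius and Vares \cite{KSV} on
oriented percolation with random layers rest on multiscale analyses of the
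particular environment. Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST} gave a
common static scheme for both, with the aim of making such proofs easier to carry
over to other models.

We show that the path method extends to the recurrent regime, and that it then
makes an analysis of the environment unnecessary.

A \emph{layered graph} is a directed graph $G=(V,E)$ with a time function
$t\colon V\to\Z_+$ that increases by one along every edge, and a root $o$ with
$t(o)=0$. It has \emph{growth exponent} $D\ge1$ if every ball of radius $r\ge2$,
orientations being ignored, has at most $r^D$ vertices. Paths are always directed.
Given \emph{lengths} $\ell\colon V\to[1,\infty]$, let $\Pp_p$ be the measure under
which the vertices are open independently, $x$ with probability $p^{\ell(x)}$. We
write $o\to\infty$ if an infinite open path starts at $o$.

\begin{theorem}\label{t:main}
For every $D\ge1$ and $\delta\in(0,1]$ there is $p_0=p_0(D,\delta)<1$ with the
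following property. Let $G$ be a layered graph with growth exponent $D$ and
arbitrary lengths. Suppose that a random infinite path $\gamma$ from $o$ satisfies,
for some $K<\infty$,
\begin{equation}\label{e:spread}
P\big[x_0,\dots,x_m\in\gamma\big]\le K\prod_{i=0}^m e^{-\delta\ell(x_i)}
\prod_{i=1}^m\big(t(x_i)-t(x_{i-1})\big)^{-\delta}
\end{equation}
for all $m\ge0$ and all vertices $x_0=o,x_1,\dots,x_m$ with strictly increasing
times. Then $\Pp_p[o\to\infty]\ge1-p_0^{1/K}$ for every $p\ge p_0$.
\end{theorem}

\begin{remark}\label{r:main}
\begin{enumerate}[\quad a)]
\item Without the second product, \eqref{e:spread} is necessary. If
$\theta=\Pp_p[o\to\infty]>0$, condition on $o\to\infty$ and let $\gamma$ be an
infinite open path. It contains a given finite set $F$ with probability at most
$\theta^{-1}\prod_{x\in F}p^{\ell(x)}$.
\item The second product cannot be omitted. Take two vertices at each positive
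time, all edges between consecutive times, and $\ell\equiv1$. The uniform path
satisfies the weakened condition, yet there is no percolation for $p<1$.
\item No symmetry or planarity is assumed. The theorem applies to an undirected
graph by keeping the edges that lead away from $o$, and to bond percolation by
subdividing the edges.
\end{enumerate}
\end{remark}

In applications, \eqref{e:spread} reduces to a one-dimensional condition. A random
infinite path $\gamma=(\gamma_t)_{t\ge0}$ from $o$ is
\emph{$(A,\alpha)$-unpredictable}, where $A\ge1$ and $\alpha>0$, if
\[
P[\gamma_{t+k}=x\mid\gamma_0,\dots,\gamma_t]\le Ak^{-\alpha}
\qquad\text{for all }t\ge0,\ k\ge1,\ x\in V .
\]
The second moment method needs $\alpha>1$, whereas the directed random walk in the
plane has $\alpha=1/2$. A sequence $(\xi_t)_{t\ge0}$ in $[1,\infty]$ is
\emph{$C$-tame} if there is $K<\infty$ such that
\begin{equation}\label{e:tame}
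\sum_{i=0}^m\xi_{t_i}\le K+C\sum_{i=1}^m\log(1+t_i-t_{i-1})
\qquad\text{whenever }0=t_0<t_1<\dots<t_m .
\end{equation}

\begin{theorem}\label{t:test}
Let $G$ be a layered graph with growth exponent $D$ and let $\gamma$ be
$(A,\alpha)$-unpredictable. If $(\ell(\gamma_t))_{t\ge0}$ is $C$-tame with positive
probability, then $\Pp_p[o\to\infty]>0$ for all $p\ge p_1$, where $p_1<1$ depends
only on $D,A,\alpha,C$.
\end{theorem}

In particular, a layered graph of polynomial growth has $p_c<1$ if it carries an
unpredictable path of any exponent $\alpha>0$. When the lengths depend only on time,
tameness is exactly what is needed, and it determines $\log(1/p_c)$ up to constant
factors. Let $C(\xi)\in(0,\infty]$ be the infimum of those $C$ for which $\xi$ is
$C$-tame.

\begin{theorem}\label{t:layers}
Let $G$ be a layered graph with growth exponent $D$ that carries an
$(A,\alpha)$-unpredictable path, for instance the oriented lattice $\Z_+^d$ with
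$d\ge2$. Let $\ell(x)=\xi_{t(x)}$ for an arbitrary sequence $\xi$ in $[1,\infty)$,
and let $p_c=\inf\{p:\Pp_p[o\to\infty]>0\}$. Then, with $c=c(D,A,\alpha)>0$,
\[
\frac{c}{C(\xi)}\le\log\frac1{p_c}\le\frac{D}{C(\xi)} .
\]
In particular, $p_c<1$ if and only if $\xi$ is tame.
\end{theorem}

For random lengths, a moment bound is enough.

\begin{corollary}\label{c:random}
Let $G$ and $\gamma$ be as in Theorem~\ref{t:test}. Let $\ell$ be a random field such
that, for some $\kappa>0$ and $H<\infty$,
\begin{equation}\label{e:moment}
E\exp\Big(\kappa\sum_{x\in F}\ell(x)\Big)\le H^{|F|}
\end{equation}
for every finite subset $F$ of a possible trajectory of $\gamma$. Then there is
$p_2=p_2(D,A,\alpha,\kappa,H)<1$ such that, for almost every $\ell$, we have
$\Pp_p[o\to\infty]>0$ for all $p\ge p_2$.
\end{corollary}

Nothing is assumed about vertices that do not lie on a common trajectory. For
example, a whole layer may share one random length, as in \cite{KSV}.
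Section~\ref{s:tame} also treats oriented percolation with simultaneous disorder in
space and in time. For the stretched square lattice we obtain a deterministic
statement.

\begin{corollary}\label{c:stretched}
In $\Z_+^2$, open the edge from $(i,j)$ to $(i+1,j)$ with probability $p^{\xi^x_i}$
and the edge from $(i,j)$ to $(i,j+1)$ with probability $p^{\xi^y_j}$, all
independently. If $\xi^x$ and $\xi^y$ are $C$-tame and $p\ge p_3(C)$, where
$p_3(C)<1$, then with positive probability an infinite open north-east path starts
at the origin and stays in the cone $\{|i-j|\le2+(i+j)/100\}$.
\end{corollary}

An i.i.d.\ sequence with an exponential moment is almost surely tame
(Lemma~\ref{l:tame}). Corollary~\ref{c:stretched} therefore contains Hoffman's
theorem, and allows any dependence between the two directions. For unbounded i.i.d.\
stretches, the exponential moment is known to be necessary \cite{HSST}.

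Our last result concerns the Manhattan model of Jahnel, Jhawar and Vu \cite{JJV}.
Draw vertical and horizontal lines through the points of two independent homogeneous
Poisson processes on the axes. On each line, place a Poisson process of intensity
$\lambda$, and centre at its points discs with i.i.d.\ radii distributed as
$\rho>0$. The \emph{vacant set} is the complement of the discs. In
\cite[Section~9]{HSST} it is asked whether the vacant set has a non-trivial phase
transition when $\rho$ is unbounded, for example exponential.

\begin{theorem}\label{t:cox}
Suppose that $Ee^{c\rho}<\infty$ for some $c>0$. If $\lambda>0$ is small, the vacant
set almost surely has an unbounded component. If $\lambda$ is large, almost surely
it has none.
\end{theorem}

\paragraph{Related works.}
On trees, Lyons \cite{Lyo} showed that a Frostman condition on a random ray
determines $p_c$. Condition \eqref{e:spread} is a version of it that involves
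several points at once. Other general criteria for $p_c<1$ use isoperimetry or
transience \cite{Tei,DGRSY,EST}. For recent progress in that direction, see
Hartarsky, Severo and Teixeira \cite{HST}. The renormalization in \cite{Tei} also
relies on polynomial growth. Hirsch and Jahnel \cite{HJ} have recently proved that
the Cox model on isotropic Poisson lines, with discs of a fixed radius, has a
non-trivial phase transition.

A random set satisfying the condition in Remark~\ref{r:main}a) is called
\emph{spread}. By the results of \cite{ALWZ,FKNP,PP}, spread measures locate
thresholds up to a factor logarithmic in the size of the sets. This factor is
infinite for infinite paths. Kahn, Narayanan and Park \cite{KNP} and Spiro
\cite{Spi} remove the logarithm for certain finite families by means of graded
spread conditions. Under \eqref{e:spread}, clusters of nearby vertices can be poorly
spread at every scale, and most of our work goes into handling them.

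We borrow four ingredients: the fragment argument of Park and Pham \cite{PP}; the
idea of replacing a spread family by its core, as in \cite{KZ}; a thinning in the
manner of \cite{LSS}; and the differential inequality of Duminil-Copin and Tassion
\cite{DT}. The balance in \eqref{e:tame} between depth and distance is the one that
the labels in \cite{Hof,HSST} record along discrete scales.

\paragraph{Overview of the proofs.}
The path $\gamma$ is used only at the very end. The core of the paper is a statement
about every graph (Proposition~\ref{p:cover}): the paths from $a$ to $b$ can be
covered by sequences of vertices whose total weight, computed as in
\eqref{e:spread}, is at most the probability that $a$ is connected to $b$.

The covering sequences are built scale by scale. Their consecutive entries form
\emph{links}, that is, pairs which are connected unless a rare defect lies nearby.
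To pass to the next scale, we group the entries into \emph{pieces} and take a cover
of least weight by subsequences of pieces. Such a cover cannot be refined cheaply
between two consecutive pieces. Hence there are many ways to go from one piece to
the next, and the Park--Pham argument turns the pair into a new link. The gap factors
serve two purposes. They allow the new link to avoid the defects of the previous
scale, and they pay for making the pieces independent. The second use lowers the
exponent available at each step, but by a summable amount.

\paragraph{Organization of the paper.}
Section~\ref{s:notation} fixes notation and states Proposition~\ref{p:cover}.
Section~\ref{s:main} deduces Theorem~\ref{t:main} from it. The proposition is proved
in Sections~\ref{s:finite} and~\ref{s:renorm}. The applications occupy
Sections~\ref{s:tame} and~\ref{s:cox}, and Section~\ref{s:open} lists open problems.

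\section{Definitions and further notation}\label{s:notation}

Until the end of Section~\ref{s:renorm} all lengths are finite. This is no loss:
under \eqref{e:spread} the path avoids the vertices of infinite length, and deleting
vertices preserves the growth exponent. We write $p=e^{-\eps}$ and drop $p$ from the
notation.

Let $d$ be the graph distance with orientations ignored, and $B(x,r)$ the closed
ball. We write $a\preceq b$ if there is a path from $a$ to $b$, and $a\prec b$ if
moreover $a\ne b$. In that case the \emph{gap} is $g(a,b)=t(b)-t(a)$. Every path from
$a$ to $b$ lies in $B(a,g(a,b))$. The event $a\to b$ means that some path from $a$ to
$b$ has all its vertices open, including $a$ and $b$. Put $\tau(a,b)=\Pp[a\to b]$.

A \emph{sequence from $a$ to $b$} is $\bx=(x_0,\dots,x_m)$ with $m\ge0$ and
$a=x_0\prec\dots\prec x_m=b$. Writing $g_i=g(x_{i-1},x_i)$, its \emph{energy} is
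\[
\Lambda(\bx)=\sum_{i=0}^m\ell(x_i)+\sum_{i=1}^m\log g_i .
\]
The right-hand side of \eqref{e:spread} is thus $Ke^{-\delta\Lambda(\bx)}$. Since
$\ell\ge1$,
\begin{equation}\label{e:energy}
\Lambda(\bx)\ge\sum_{i=1}^m\log(eg_i),\qquad\text{and}\qquad
\sum_{i=j+1}^{j'}\log(eg_i)\ge\log g(x_j,x_{j'})\quad\text{for }j<j' .
\end{equation}

A family of sets $\cG$ \emph{covers} a family $\cH$ if every member of $\cH$ contains
a member of $\cG$. Paths and sequences are regarded as sets when we use this word.

\begin{proposition}\label{p:cover}
For all $D\ge1$ and $\delta\in(0,1]$ there is $\eps_0>0$ such that the following
holds for $\eps\le\eps_0$, in every layered graph with growth exponent $D$. For all
$a\preceq b$, the paths from $a$ to $b$ are covered by a family $\cC(a,b)$ of
sequences from $a$ to $b$ with
\[
\sum_{\bx\in\cC(a,b)}e^{-\delta\Lambda(\bx)}\le\tau(a,b).
\]
\end{proposition}

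\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We adapt the argument of \cite{DT}. Fix $n\ge1$ and keep only the finitely many
vertices $x\succeq o$ with $t(x)\le n$. Let $\cU$ be the set of vertices joined by an
open path to a vertex of time $n$, and let $\theta_n(\eps)=\Pp[o\in\cU]$.

For a possible value $U$ of $\cU$, let $\partial U$ be the set of $x\notin U$ that
have time $n$ or have an out-neighbour in $U$. Let $S$ be the complement of
$U\cup\partial U$. By backward induction on time, $\cU=U$ if and only if all of $U$
is open and all of $\partial U$ is closed. This event is therefore independent of
the states in $S$.

Suppose that $\cU=U$ and $o\notin U$. A vertex $x\in\partial U$ is closed, and it is
pivotal for $\{o\in\cU\}$ if some path from $o$ to $x$ has all its other vertices
open and in $S$. Let $\tau_U(x)$ be the value of $\tau(o,x)$ in the subgraph induced
by $S\cup\{x\}$, or zero if this subgraph has no path from $o$ to $x$. Russo's
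formula and $\ell\ge1$ give
\begin{equation}\label{e:russo}
-\theta_n'(\eps)=\sum_x\ell(x)e^{-\eps\ell(x)}\,\Pp[x\text{ is pivotal}]
\ge\sum_{U\not\ni o}\Pp[\cU=U]\sum_{x\in\partial U}\tau_U(x).
\end{equation}

Vertices of $S$ have time less than $n$ and no out-neighbour in $U$. So, when
$o\notin U$, the path $\gamma$ hits $\partial U$ and stays in $S$ until it does.
Apply Proposition~\ref{p:cover} in the subgraph induced by $S\cup\{x\}$. Together
with \eqref{e:spread}, it shows that for $\eps\le\eps_0$
\[
P[\gamma\text{ first hits }\partial U\text{ at }x]
\le\sum_{\bx\in\cC(o,x)}Ke^{-\delta\Lambda(\bx)}\le K\tau_U(x).
\]
Hence the inner sum in \eqref{e:russo} is at least $1/K$, and
$-\theta_n'\ge(1-\theta_n)/K$ on $(0,\eps_0]$. Integrating gives
$\theta_n(\eps_0/2)\ge1-e^{-\eps_0/(2K)}$. Letting $n\to\infty$ proves the theorem
with $p_0=e^{-\eps_0/2}$. \qed

\section{Covers of finite families}\label{s:finite}

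Let $X$ be a finite set and $s\colon X\to(0,1]$. Put $s(F)=\prod_{x\in F}s(x)$, so
that $s(\varnothing)=1$. For a family $\cH$ of subsets of $X$, define
\[
\cost(\cH)=\min\Big\{\sum_{F\in\cG}s(F):\ \cG\text{ covers }\cH\Big\}\le1 .
\]
The following is a form of the Park--Pham theorem \cite{PP}; see \cite{PV} for
non-uniform weights. We need it also when the cost is small, so we include the
proof, which is theirs.

\begin{lemma}\label{l:pp}
Suppose that the members of $\cH$ have at most $m\ge1$ elements, and let
$h=\lfloor\log_2m\rfloor+1$. If $W$ contains each $x\in X$ independently with
probability at least $16hs(x)$, then $W$ contains a member of $\cH$ with probability
at least $\cost(\cH)/2$.
\end{lemma}

\begin{proof}
Call this probability $\theta$. We may assume that
$W\supseteq W_1\cup\dots\cup W_h$, where the $W_i$ are independent and contain each
$x$ independently with probability $16s(x)$. Let $m_i=\lfloor m/2^i\rfloor$ and
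$\cH_0=\cH$.

Suppose that $\cH_{i-1}$ has been defined and that its members have size at most
$m_{i-1}$. For $I\in\cH_{i-1}$, let $T(I)\subseteq I$ be a smallest set of the form
$I'\setminus W_i$ with $I'\in\cH_{i-1}$ and $I'\subseteq I\cup W_i$. Let $\cG_i$
consist of the sets $T(I)$ of size greater than $m_{i-1}/2$, and let $\cH_i$ consist
of the others. For every $T\in\cH_i$, the set $T\cup W_1\cup\dots\cup W_i$ contains a
member of $\cH$. Also $\cH_h\subseteq\{\varnothing\}$, and
$\cG_1\cup\dots\cup\cG_h\cup\cH_h$ covers $\cH$. Taking expectations,
\begin{equation}\label{e:pp}
\cost(\cH)\le\theta+\sum_{i=1}^hE\sum_{T\in\cG_i}s(T).
\end{equation}

Condition on $W_1,\dots,W_{i-1}$. Consider a pair $(w,T)$ such that $T\in\cG_i$ when
$W_i=w$. The sets $w$ and $T$ are disjoint. With $Y=w\cup T$ we thus have
\[
P[W_i=w]\,s(T)\le16^{-|T|}P[W_i=Y]\le4^{-m_{i-1}}P[W_i=Y].
\]
The set $Y$ contains a member of $\cH_{i-1}$. Choose one, $I_Y$, depending only on
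$Y$. Minimality of $T$ forces $T=I_Y\setminus w$, so $T\subseteq I_Y$. Thus each $Y$
arises from at most $2^{m_{i-1}}$ pairs. Finally, if $W_i$ contains a member of
$\cH_{i-1}$, then $W$ contains a member of $\cH$. The $i$-th expectation in
\eqref{e:pp} is therefore at most $2^{-m_{i-1}}\theta$. Since $m_0,\dots,m_{h-1}$
are distinct positive integers, $\cost(\cH)\le2\theta$.
\end{proof}

\section{Links and defects}\label{s:renorm}

In this section we prove Proposition~\ref{p:cover}. Let $n_0$ be a multiple of $10$,
large in terms of $D$ and $\delta$. All numerical inequalities below hold by this
choice. Define
\[
r_j=2^{2^j},\qquad n_k=2^kn_0,\qquad L_k=r_{n_k},\qquad \beta=8D/\delta,
\]
and
\[
\delta_0=\delta/2,\qquad \delta_{k+1}=\delta_k+1000D/\sqrt{n_k} .
\]
Then $\delta_k\le\delta$ for all $k$.

At each scale $k$ we shall declare some pairs $(u,v)$, with $u\prec v$ and
$g(u,v)\le L_k$, to be \emph{$k$-links}. This will not depend on the configuration.
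We shall also define random vertices called \emph{$k$-defects}. A vertex is
\emph{$k$-good} if, for every $j<k$, there is no $j$-defect within distance
$L_j^\beta$ of it. In particular, every vertex is $0$-good.

\begin{lemma}\label{l:induction}
There is $\eps_0=\eps_0(D,\delta)>0$ such that, for $\eps\le\eps_0$, links and
defects can be defined with the following properties for every $k\ge0$.
\begin{enumerate}[\quad (A)]
\item The event that $z$ is a $k$-defect is decreasing, depends only on
$B(z,2L_k)$, and has probability at most $L_{k+1}^{-2D}$.
\item Every edge is a $k$-link. If $(u,v)$ is a $k$-link, $u$ and $v$ are open and
$k$-good, and $u$ is not a $k$-defect, then $u\to v$.
\item If $a\preceq b$ and $g(a,b)\le L_k$, the paths from $a$ to $b$ are covered by a
family $\cC_k(a,b)$ of sequences from $a$ to $b$, whose consecutive entries form
$k$-links, such that
\[
\sum_{\bx\in\cC_k(a,b)}e^{-\delta_k\Lambda(\bx)}\le\tau(a,b).
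\]
\end{enumerate}
\end{lemma}

Proposition~\ref{p:cover} follows from (C), because $L_k\to\infty$ and
$\delta_k\le\delta$. We prove the lemma by induction on $k$.

\subsection{The first scale}

Choose $\ell_0\ge1$ so large that
$\sum_{m\ge0}(L_0^De^{-\delta_0\ell_0/2})^m\le e^{\delta_0/2}$. Then choose $\eps_0$
with
\[
\eps_0\ell_0L_0\le\delta_0/2\qquad\text{and}\qquad \eps_0\ell_0L_0^D\le L_1^{-2D}.
\]
Call a vertex \emph{short} if its length is at most $\ell_0$. A pair $u\prec v$ with
gap at most $L_0$ is a $0$-link if some path from $u$ to $v$ has only short interior
vertices. A vertex $z$ is a $0$-defect if $B(z,L_0)$ contains a closed short vertex.
Properties (A) and (B) are clear.

Let $\cC_0(a,b)$ consist of the sequences obtained from the paths from $a$ to $b$ by
erasing their short interior vertices. If $a=b$, then (C) holds because
$\eps\le\delta_0$. Suppose that $a\ne b$. Let $\bx\in\cC_0(a,b)$ have $m$ interior
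entries, and let $\sigma\ge2+m\ell_0$ be the sum of the lengths of all its entries.
Opening a path from which $\bx$ arises gives
$\tau(a,b)\ge e^{-\eps\ell_0L_0-\eps\sigma}$. Hence
\[
e^{-\delta_0\Lambda(\bx)}\le e^{-\delta_0\sigma}
\le\tau(a,b)\,e^{\delta_0/2-\delta_0\sigma/2}
\le\tau(a,b)\,e^{-\delta_0/2}e^{-m\delta_0\ell_0/2}.
\]
There are at most $L_0^{Dm}$ such sequences, and (C) follows by summing over $m$.

\subsection{Pieces}

Suppose that Lemma~\ref{l:induction} holds up to scale $k$. For the rest of the
section write
\[
n=n_k,\qquad L=L_k,\qquad \cR=\{r_j:\ 0.6n<j\le0.9n\},\qquad
M=2^{3n},\qquad N=r_{0.6n-1}.
\]
Note that $\log_2L_{k+1}=2^{2n}$ and $\log_2L_{k+2}=2^{4n}$.

\begin{definition}[Pieces]
A \emph{piece} is a triple $\pi=(a,b,r)$ with $r\in\cR\cup\{L\}$, $a\preceq b$ and
$g(a,b)\le r$. It starts at $a$, ends at $b$ and has size $r$. It \emph{works} if
$a\to b$ and both $a$ and $b$ are $k$-good. We put $s(\pi)=r^{-4D}\tau(a,b)$, and we
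compute costs with these weights.
\end{definition}

By (A), being $k$-good is an increasing event. Its complement has probability at
most $\sum_jL_j^{\beta D}L_{j+1}^{-2D}\le1/2$. For $k\ge1$ it is determined within
distance $3L_{k-1}^\beta=3r_{n/2}^\beta\le\min\cR$. So the event $E_\pi$ that $\pi$
works is increasing and depends only on $B(a,2r)$. By the Harris inequality,
$\Pp[E_\pi]\ge\tau(a,b)/4$. We also note that
\begin{equation}\label{e:endpoint}
\sum_{\pi\text{ starts at }x}s(\pi)\le1,\qquad\sum_{\pi\text{ ends at }x}s(\pi)\le1
\qquad\text{for every }x\in V,
\end{equation}
since at most $r^D$ pieces of size $r$ contribute to each sum.

\begin{lemma}[Thinning]\label{l:thin}
Let $\cH$ be a family of subsets of a finite set of pieces, each with at most
$L_{k+1}+1$ elements. Then
\[
\Pp[\text{no member of $\cH$ consists of working pieces}]
\le\big(1-\cost(\cH)/2\big)^N .
\]
\end{lemma}

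\begin{proof}
Retain each piece of size $r$ with probability $r^{-3D}$, independently of everything
else. Let $Y_\pi$ be the indicator that $\pi$ is retained and works. Order the pieces
by decreasing size. Fix $\pi=(a,b,r)$, and fix values $y_\sigma$ of $Y_\sigma$ for
the pieces $\sigma=(a_\sigma,b_\sigma,r_\sigma)$ that precede $\pi$. Given the
percolation configuration, these values have probability $f=\prod_\sigma f_\sigma$,
where
\[
f_\sigma=r_\sigma^{-3D}\mathbf 1_{E_\sigma}\ \text{ if }y_\sigma=1,\qquad
f_\sigma=1-r_\sigma^{-3D}\mathbf 1_{E_\sigma}\ \text{ if }y_\sigma=0 .
\]

Call such a $\sigma$ a neighbour if $B(a_\sigma,2r_\sigma)$ meets $B(a,2r)$. Since
$r_\sigma\ge r$, there are at most $(4r')^D(r')^D$ neighbours of size $r'$. The sum
of $r_\sigma^{-3D}$ over all neighbours is therefore at most $1/2$. Let $f'$ be
obtained from $f$ by omitting the factors of the neighbours with $y_\sigma=0$. Then
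$f'/2\le f\le f'$, and $f'$ is increasing in the states of $B(a,2r)$. Conditioning on
the other states and using the Harris inequality, we get
\[
\Ee[\mathbf 1_{E_\pi}f]\ge\tfrac12\Ee[\mathbf 1_{E_\pi}f']
\ge\tfrac12\Pp[E_\pi]\,\Ee[f']\ge\tfrac12\Pp[E_\pi]\,\Ee[f].
\]
So, given the preceding variables, $Y_\pi=1$ with probability at least
$r^{-3D}\tau(a,b)/8$. This is at least $16hNs(\pi)$, where $h=2^{2n}+1$, because
$r\ge N^2\ge128hN$. The set of working pieces thus dominates a union of $N$
independent sets to each of which Lemma~\ref{l:pp} applies.
\end{proof}

Consider pieces $\pi_i=(a_i,b_i,r^{(i)})$, $1\le i\le m$, with $b_i\prec a_{i+1}$.
For $F=(\pi_1,\dots,\pi_m)$, and for $u\prec a_1$ and $b_m\prec v$, define
\[
w(F)=\prod_{i=1}^m\frac{s(\pi_i)}{2r^{(i)}}\prod_{i=1}^{m-1}g(b_i,a_{i+1})^{-\delta_k},
\qquad
w(u,F,v)=\Big(\frac{g(u,v)}{g(u,a_1)\,g(b_m,v)}\Big)^{\delta_k}w(F).
\]
The second quantity is the factor by which $w$ is multiplied when $F$ is inserted
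between a piece ending at $u$ and a piece starting at $v$. For $g,g'\ge1$ and
$r\ge2$ we have $g+r+g'\le2r\max(g,g')\le2rgg'$. Using this once for each piece, and
recalling that $\delta_k\le1$, we obtain
\begin{equation}\label{e:ws}
w(u,F,v)\le s(F),\qquad
w(u,(\pi_1),v)\le s(\pi_1)\min\{g(u,a_1),g(b_1,v)\}^{-\delta_k}.
\end{equation}

\subsection{Links at the next scale}

\begin{definition}[Passages and links]\label{d:link}
A \emph{passage} from $u$ to $v$ is a sequence of pieces $\pi_1,\dots,\pi_m$, with
$m\ge1$, such that $(u,a_1),(b_1,a_2),\dots,(b_m,v)$ are $k$-links. A pair
$u\prec v$ with gap at most $L_{k+1}$ is a \emph{new link} if
\[
\sum_{F\in\cG}w(u,F,v)\ge1
\]
for every family $\cG$ of non-empty subsequences of passages that covers all passages
from $u$ to $v$. The $(k+1)$-links are the $k$-links together with the new links.
\end{definition}

Let $(u,v)$ be a new link. Call $Z\subseteq B(u,L_{k+1})$ \emph{admissible} if
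$|Z|\le M$ and every point of $Z$ is at distance greater than $L^\beta$ from both $u$
and $v$. Let $\cH_Z$ be the family of passages from $u$ to $v$ in which no piece ends
within distance $4L$ of $Z$.

\begin{lemma}[Avoiding defects]\label{l:avoid}
If $Z$ is admissible, then $\cost(\cH_Z)\ge1/2$.
\end{lemma}

\begin{proof}
Otherwise $\cH_Z$ has a cover $\cG$ with $\sum_{F\in\cG}s(F)<1/2$. This cover does not
contain $\varnothing$, and we may assume that its members are subsequences of
passages. Add to $\cG$ the singletons $(\pi)$, where $\pi=(a,b,r)$ occurs in a passage
and ends within distance $4L$ of $Z$. The enlarged family covers all passages.

For each added piece, both $g(u,a)$ and $g(b,v)$ are at least
$L^\beta-5L\ge L^\beta/2$. There are at most $M(4L)^D\le L^{2D+1}$ possible endpoints
$b$. Since $\beta\delta_k\ge4D$, it follows from \eqref{e:endpoint} and \eqref{e:ws}
that the added singletons contribute at most $2L^{2D+1-4D}<1/2$ to the sum in
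Definition~\ref{d:link}. By \eqref{e:ws}, the original members contribute less than
$1/2$. This contradicts the assumption that $(u,v)$ is a new link.
\end{proof}

We declare $u$ to be a $(k+1)$-defect if at least one of the following holds:
\begin{enumerate}[\quad i)]
\item $B(u,L_{k+1})$ contains $M+1$ $k$-defects at mutual distances greater than $4L$;
\item for some new link $(u,v)$ and some admissible $Z$, no passage in $\cH_Z$
consists of working pieces.
\end{enumerate}

\begin{proof}[Proof of (A) at scale $k+1$]
Both events are decreasing and depend only on $B(u,L_{k+1}+2L)$. By independence, the
first has probability at most
\[
(L_{k+1}^DL_{k+1}^{-2D})^M=2^{-D2^{5n}}.
\]
There are at most $L_{k+1}^D(L_{k+1}^D+1)^M\le2^{3D2^{5n}}$ choices of $(v,Z)$. By
Lemmas~\ref{l:thin} and~\ref{l:avoid}, the second event has probability at most
$2^{3D2^{5n}}(3/4)^N$. As $N$ is doubly exponential in $n$, the sum of the two bounds
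is at most $2^{-2D2^{4n}}=L_{k+2}^{-2D}$.
\end{proof}

\begin{proof}[Proof of (B) at scale $k+1$]
Suppose that $u$ and $v$ are open and $(k+1)$-good, and that $u$ is not a
$(k+1)$-defect. Then $u$ and $v$ are $k$-good, and no $k$-defect lies within distance
$L^\beta$ of either. If $(u,v)$ is a $k$-link, we conclude by (B) at scale $k$.

If $(u,v)$ is a new link, let $Z$ be a maximal set of $k$-defects in $B(u,L_{k+1})$ at
mutual distances greater than $4L$. Since i) fails, $Z$ is admissible. Since ii)
fails, some passage in $\cH_Z$ consists of working pieces. By the maximality of $Z$,
none of these pieces ends at a $k$-defect. So (B) at scale $k$ applies to every link
of the passage, and $u\to v$.
\end{proof}

\subsection{Itineraries}

It remains to prove (C) at scale $k+1$. If $g(a,b)\le L$, we keep
$\cC_{k+1}(a,b)=\cC_k(a,b)$. For longer gaps we first cut paths into pieces. The next
lemma provides a size at which a sequence of moderate energy splits into few pieces.

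\begin{lemma}[Choice of size]\label{l:size}
Let $\bx$ be a sequence with $\Lambda(\bx)\le\sqrt n\log L$. Let $\nu(r)$ be the number
of time intervals $[jr,(j+1)r)$ that contain an entry of $\bx$. Then
$\nu(r)\log r\le40(\log L)/\sqrt n$ for some $r\in\cR$.
\end{lemma}

\begin{proof}
List the occupied intervals in order and pick an entry in each. Two picked entries
that are two places apart in this list differ in time by more than $r$. The terms
$\min(g_i/r,1)$ between them therefore add up to at least one. Hence
$\nu(r)\le2+2\sum_i\min(g_i/r,1)$.

For every $g\ge1$ we have
\[
\sum_{r\in\cR}\min(g/r,1)\log r\le4\log(eg).
\]
Indeed, $\log r$ doubles from each element of $\cR$ to the next, so the terms with
$r\le g$ add up to at most $2\log g$. The terms with $r>g$ at least halve from one to
the next. The first of them is at most $\log(eg)$, because $\log(ey)/y$ decreases on
$[1,\infty)$. By \eqref{e:energy} it follows that
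\[
\sum_{r\in\cR}\nu(r)\log r\le4\log L+8\Lambda(\bx)\le12\sqrt n\log L .
\]
Since $|\cR|=0.3n$, the smallest term has the stated bound.
\end{proof}

Fix $a\prec b$ with $L<g(a,b)\le L_{k+1}$, and consider a path from $a$ to $b$. Its
\emph{blocks} are its portions in the time intervals $[iL,(i+1)L)$. There are at least
two of them. For a block going from $u$ to $v$, choose a sequence
$\bx\in\cC_k(u,v)$ that it contains, and produce pieces as follows.
\begin{itemize}
\item If $\Lambda(\bx)>\sqrt n\log L$, the block gives the single piece $(u,v,L)$.
\item Otherwise take $r$ from Lemma~\ref{l:size}. Each occupied interval
$[jr,(j+1)r)$ gives the piece $(a',b',r)$, where $a'$ and $b'$ are the first and last
entries of $\bx$ in that interval.
\end{itemize}
The resulting sequence of pieces is the \emph{itinerary} of the path. The end of each
piece and the start of the next form a $k$-link.

The \emph{fillings} of a piece $(a',b',r)$ with $r<L$ are all the members of
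$\cC_k(a',b')$. Those of a piece $(a',b',L)$ are the members of $\cC_k(a',b')$ with
energy greater than $\sqrt n\log L$. A path contains a filling of every piece of its
itinerary.

A \emph{skeleton} is a subsequence of an itinerary that includes its first and last
pieces. Among the families of skeletons that cover all itineraries, let $\cK$ be one
that minimizes $\sum_{F\in\cK}w(F)$. All the families involved are finite.

\begin{lemma}[Minimal covers]\label{l:minimal}
We have $\sum_{F\in\cK}w(F)\le4\tau(a,b)$. Moreover, in each $F\in\cK$, the end of a
piece and the start of the next form a $(k+1)$-link.
\end{lemma}

\begin{proof}
Let $\cH$ be the family of itineraries, and take a cover of $\cH$ that attains
$\cost(\cH)$. Replace each of its members by the skeletons obtained by adding the
first and last pieces of an itinerary that contains it. By \eqref{e:endpoint}, this
does not increase the total $s$-weight. As $w\le s$, we get
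$\sum_{F\in\cK}w(F)\le\cost(\cH)$.

By Lemma~\ref{l:thin}, some itinerary consists of working pieces with probability at
least $\cost(\cH)/2$. By (A), the ball $B(a,L_{k+1})$ contains no $k$-defect with
probability at least $1/2$. Both events are increasing, and by (B) together they imply
$a\to b$. The Harris inequality gives $\tau(a,b)\ge\cost(\cH)/4$, which is the first
claim.

Now let $u$ be the end of a piece of $F\in\cK$ and $v$ the start of the next, and
suppose that $(u,v)$ is not a $(k+1)$-link. As it is not a $k$-link, every itinerary
containing $F$ has a passage from $u$ to $v$ between these two pieces. As it is not a
new link, the passages have a cover $\cG$ with $\sum_{F'\in\cG}w(u,F',v)<1$. Replace
$F$ by those sequences $F\cup F'$, $F'\in\cG$, that are skeletons. The result still
covers all itineraries. Since $w(F\cup F')=w(F)\,w(u,F',v)$, it has strictly smaller
weight, a contradiction.
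\end{proof}

\begin{proof}[Proof of (C) at scale $k+1$]
Let $\cC_{k+1}(a,b)$ consist of the sequences obtained by choosing
$F=(\pi_1,\dots,\pi_m)\in\cK$, choosing a filling $\by_i$ of each
$\pi_i=(a_i,b_i,r^{(i)})$, and concatenating the fillings. This family covers the paths
from $a$ to $b$. By Lemma~\ref{l:minimal}, the consecutive entries of its members form
$(k+1)$-links.

Such a concatenation $\bx$ has energy
$\Lambda(\bx)=\sum_i\Lambda(\by_i)+\sum_{i<m}\log g(b_i,a_{i+1})$. So, for fixed $F$,
property (C) at scale $k$ gives
\begin{equation}\label{e:fill}
\sum_{\by_1,\dots,\by_m}e^{-\delta_k\Lambda(\bx)}
\le\prod_{i=1}^m\tau(a_i,b_i)\prod_{i=1}^{m-1}g(b_i,a_{i+1})^{-\delta_k}
\le w(F)\prod_{i=1}^m(r^{(i)})^{6D}.
\end{equation}
We claim that every such $\bx$ satisfies
\begin{equation}\label{e:pay}
\sum_{i=1}^m\log r^{(i)}\le161\,\Lambda(\bx)/\sqrt n .
\end{equation}
For a piece of size $L$ we have $\log L\le\Lambda(\by_i)/\sqrt n$. These pieces
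therefore contribute at most $\Lambda(\bx)/\sqrt n$ in total. To bound the others, let
$q$ be the number of intervals $[iL,(i+1)L)$ that contain a piece of $F$. Since $F$ is
part of an itinerary, Lemma~\ref{l:size} shows that the pieces of size less than $L$
contribute at most $40q(\log L)/\sqrt n$.

Pick an entry of $\bx$ in each of the $q$ intervals. Picked entries that are two places
apart differ in time by more than $L$, and also $g(a,b)>L$. By \eqref{e:energy},
\[
\Lambda(\bx)\ge\max\{1,\lfloor(q-1)/2\rfloor\}\log L\ge(q/4)\log L .
\]
This proves \eqref{e:pay}. It also shows that $e^{\Lambda(\bx)/\sqrt n}\ge4$. By the
definition of $\delta_{k+1}$, therefore,
\[
e^{-\delta_{k+1}\Lambda(\bx)}\le\tfrac14\,e^{-\delta_k\Lambda(\bx)}
\prod_{i=1}^m(r^{(i)})^{-6D}.
\]
Sum over the fillings using \eqref{e:fill}, and then over $F$ using
Lemma~\ref{l:minimal}. The result is
\[
\sum_{\bx\in\cC_{k+1}(a,b)}e^{-\delta_{k+1}\Lambda(\bx)}
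\le\tfrac14\sum_{F\in\cK}w(F)\le\tau(a,b). \qedhere
\]
\end{proof}

This completes the proof of Lemma~\ref{l:induction}, and with it the proofs of
Proposition~\ref{p:cover} and Theorem~\ref{t:main}.

\section{Tame sequences and random environments}\label{s:tame}

\begin{proof}[Proof of Theorem~\ref{t:test}]
Choose an integer $q\ge2$ with $q^{\alpha/2}\ge A$. Let $\bx=(o,x_1,\dots,x_m)$ be a
sequence with gaps $g_i$, and apply unpredictability only to the entries
$x_m,x_{m-q},x_{m-2q},\dots$ of positive index.

Each of these, except the earliest, is separated from the previous one by a sum $g$ of
$q$ consecutive gaps. We have $g\ge q$, and $g\ge1+g_i$ for each of these gaps. So
$Ag^{-\alpha}\le g^{-\alpha/2}\le\prod(1+g_i)^{-\alpha/(2q)}$, the product being over
the same $q$ gaps. The earliest entry is separated from $o$ by at most $q$ gaps, and
the same bound holds for it up to a factor $2^\alpha A$. Hence
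\begin{equation}\label{e:pre}
P[\bx\subseteq\gamma]\le2^\alpha A\prod_{i=1}^m(1+g_i)^{-\alpha/(2q)} .
\end{equation}

Choose $K$ such that $(\ell(\gamma_t))$ satisfies \eqref{e:tame} with positive
probability, and condition $\gamma$ on this event. The bound \eqref{e:pre} changes by a
constant factor. Every $\bx$ that can lie on the conditioned path satisfies
$\Lambda(\bx)\le K+(C+1)\sum_i\log(1+g_i)$. So the conditioned path satisfies
\eqref{e:spread}, with some finite constant and with
$\delta=\min\{1,\alpha/(2q(C+1))\}$. Theorem~\ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:layers}]
Suppose that $\theta=\Pp_p[o\to\infty]>0$ with $p=e^{-\eps}<1$. Fix times
$0=t_0<\dots<t_m$. An infinite open path has an open vertex at each of them. Given its
vertex at time $t_{i-1}$, there are at most $(1+t_i-t_{i-1})^D$ choices at time $t_i$.
Hence
\[
\theta\le\exp\Big(-\eps\sum_{i=0}^m\xi_{t_i}\Big)\prod_{i=1}^m(1+t_i-t_{i-1})^D .
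\]
Thus $\xi$ is $(D/\eps)$-tame, which gives the upper bound.

Conversely, let $\xi$ be $C$-tame. Since $1/\log2<2$, the sequence
$\xi'_t=\max\{1,\xi_t/C\}$ is $3$-tame. By Theorem~\ref{t:test}, the lengths
$\xi'_{t(x)}$ percolate at $p_1=p_1(D,A,\alpha,3)$. As
$(p_1^{1/C})^{\xi_t}\ge p_1^{\xi'_t}$, we get $p_c\le p_1^{1/C}$.
\end{proof}

\begin{lemma}\label{l:tame}
Let $\xi$ be a random sequence with $E\exp(\kappa\sum_{t\in S}\xi_t)\le H^{|S|}$ for
all finite $S\subseteq\Z_+$. Then $\xi$ is almost surely $C$-tame, with $C$ depending
only on $\kappa$ and $H$.
\end{lemma}

\begin{proof}
Choose $B$ with $H\sum_{g\ge1}(1+g)^{-B}\le1/2$. The random variable
\[
\sum_{m\ge0}\ \sum_{0=t_0<\dots<t_m}\exp\Big(\kappa\sum_{i=0}^m\xi_{t_i}\Big)
\prod_{i=1}^m(1+t_i-t_{i-1})^{-B}
\]
has expectation at most $2H$. Its terms are therefore almost surely bounded, which is
\eqref{e:tame} with $C=B/\kappa$.
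\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:random}]
Take $\gamma$ independent of $\ell$. By Lemma~\ref{l:tame}, the sequence
$(\ell(\gamma_t))$ is almost surely $C$-tame. By Fubini's theorem,
Theorem~\ref{t:test} applies to almost every $\ell$.
\end{proof}

\begin{remark}[Disorder in space and time]
Consider oriented site percolation on $\Z\times\Z_+$ with spatial steps $\pm1$ and
lengths $\ell(x,t)=\xi_x+\xi'_t$. Let each of $\xi$ and $\xi'$ be an i.i.d.\ sequence
in $[1,\infty)$ with an exponential moment. Build $\gamma$ from independent blocks of
steps, equal to $(+,+,+,+)$ or $(+,+,+,-)$ with probability $1/2$ each. This path is
unpredictable with $\alpha=1/2$, and it visits each spatial position at most twice.
The Cauchy--Schwarz inequality gives \eqref{e:moment}, so the model percolates for $p$
close to one.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:stretched}]
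Orient the edges north and east, and put a new vertex in the middle of each. Give the
new vertex the length $\xi^x_i$ or $\xi^y_j$ of its edge, and give the original
vertices length one. Finally, give infinite length to all vertices outside the cone.
It suffices to prove site percolation on this layered graph.

The symmetric north-east random walk is unpredictable with $\alpha=1/2$. By the law of
large numbers, it stays in the cone with positive probability. Suppose that it does,
and fix times $0=t_0<\dots<t_m$. The horizontal edges seen at these times have distinct
indices $i$, and the differences of these indices are at most the corresponding time
differences. Since $\log(1+\cdot)$ is subadditive and $\xi^x$ is tame, their total
length is at most $K+C\sum_j\log(1+t_j-t_{j-1})$. The same holds for the vertical
edges. The remaining vertices contribute at most $m+1$. So the sequence seen by the
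walk is $(2C+2)$-tame, and Theorem~\ref{t:test} applies.
\end{proof}

\section{The Manhattan model with unbounded radii}\label{s:cox}

We now prove Theorem~\ref{t:cox}. The marked process of centres is mixing under
diagonal translations. So the existence of an unbounded vacant component has
probability zero or one.

\subsection{Small intensity}

For $R\ge1$ and $x\in\Z^2$ let $Q_x=R(x+[0,1]^2)$. Let $N_i$ be the number of vertical
lines in the $i$-th column of these squares, and $N'_j$ the number of horizontal lines
in the $j$-th row. Define
\[
\ell(x)=1+\frac1R\sum_iN_ie^{-|x_1-i|}+\frac1R\sum_jN'_je^{-|x_2-j|}.
\]
On the oriented lattice $\Z_+^2$, build $\gamma$ from independent blocks of steps,
equal to east-north-east or north-east-north with probability $1/2$ each. This path is
unpredictable with $\alpha=1/2$, and it has at most three vertices in each row and in
each column.

If $F$ is a finite subset of a trajectory, then $\sum_{x\in F}\ell(x)-|F|$ is a linear
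combination of the independent variables $N_i/R$ and $N'_j/R$. Its coefficients lie in
$[0,7]$ and have sum at most $6|F|$. If $Y$ is Poisson with mean $\mu R$, then
$Ee^{\theta Y/R}\le\exp(\mu(e^\theta-1))$ for $\theta\ge0$ and $R\ge1$. So
\eqref{e:moment} holds with $\kappa=1$ and with $H$ independent of $R$. Let $p_2$ be
given by Corollary~\ref{c:random}, and put $\eta=1-\sqrt{p_2}$.

Condition on the lines, so that the discs form a Poisson process. To each disc
associate the set $S$ of those $x$ for which $Q_x$ meets its boundary circle. A disc of
radius $\rho$ centred in $Q_y$ has $|S|\le C(1+\rho/R)$ for a universal constant $C$,
and every $x\in S$ satisfies $|x-y|_1\le2+2\rho/R$. In addition, mark each site
independently with probability $\eta$. Call a site \emph{free} if it is unmarked and
belongs to no set $S$.

Fix $x$. Let $\Pi$ be the process of those sets $S$ that contain $x$, and let $\nu$ be
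its intensity measure. Choose $R$ so large that
$E[\eta^{-C(1+\rho/R)}e^{2+2\rho/R}]<\infty$. The mean number of centres in $Q_y$ is
$\lambda R(N_{y_1}+N'_{y_2})$, so for a finite constant $C'=C'(\eta,R)$,
\[
J(x):=\int\eta^{-|S|}\,\nu(dS)\le\lambda C'\ell(x).
\]

Let $\mathcal A$ be an event that specifies which of finitely many sites other than $x$
are free. Let $P'$ be the law of the model with $\Pi$ removed. Then
\[
P[x\text{ is free},\,\mathcal A]=(1-\eta)\exp\Big(-\int d\nu\Big)P'[\mathcal A].
\]
The effect of $\Pi$ can be reproduced by marking all the sites that it covers. Hence
$P[\mathcal A\mid\Pi]\le P'[\mathcal A]\prod_{S\in\Pi}\eta^{-|S|}$. Taking
expectations gives $P[\mathcal A]\le P'[\mathcal A]\exp(J(x)-\int d\nu)$. Therefore, if
$\lambda C'\le\frac12\log(1/p_2)$,
\[
P[x\text{ is free}\mid\mathcal A]\ge(1-\eta)e^{-J(x)}\ge p_2^{\ell(x)} .
\]

Given the lines, the free sites thus dominate $\Pp_{p_2}$. With positive probability
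they contain an infinite path. The union of the corresponding squares is connected and
unbounded, and it meets no boundary circle. It is therefore vacant.

\subsection{Large intensity}

Consider first the stretched lattice on $\Z^2$, with independent i.i.d.\ sequences of
geometric stretches. Its annealed law is translation invariant, positively associated,
and mixing under diagonal shifts. Let $p$ be close to one. By Lemma~\ref{l:tame} and
Corollary~\ref{c:stretched}, there is $c>0$ such that, for each of the four diagonal
directions, an infinite open path starts at a given vertex and stays in the
corresponding cone with probability at least $c$.

For a large integer $m$, a north-east path of this kind from $(-3m,-4m)$ crosses the
rectangle $\{|i+j|\le7m,\ 0.8m\le i-j\le1.2m\}$ lengthwise. Four such crossings, one
for each rotation of the rectangle by a multiple of $\pi/2$, contain a circuit around
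$\{|i|+|j|<0.8m\}$. They occur together with probability at least $c^4$. Letting
$m\to\infty$ and using mixing, we conclude that almost surely every finite set is
surrounded by an open circuit.

Return to the Manhattan model. Keep only the leftmost vertical line, if there is one,
in each strip $[2i,2i+1)\times\mathbb R$, and do the same horizontally. The kept lines
form a copy of $\Z^2$. An edge joining consecutive kept lines in strips $i<i'$ has
Euclidean length between $1$ and $3(i'-i)$.

Fix $\rho_0\in(0,1]$ with $P[\rho>\rho_0]>0$. Cut the edge into at most
$6(i'-i)/\rho_0$ intervals with lengths in $[\rho_0/2,\rho_0]$. The edge is covered if
each interval contains the centre of a disc of radius greater than $\rho_0$. Given the
lines, these events are independent for different edges. For large $\lambda$ they have
probability at least $p^{i'-i}$. In each direction, the stretches $i'-i$ are i.i.d.\
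geometric apart from the one at the origin, so their law is absolutely continuous with
respect to the i.i.d.\ law. Hence, almost surely, every bounded set is surrounded by a
circuit covered by discs, and all vacant components are bounded. \qed

\section{Open problems}\label{s:open}

We do not know whether Theorem~\ref{t:main} holds without polynomial growth. Nor do we
know whether it holds on graphs that are not layered, with distances in place of time
gaps.

The power $g^{-\delta}$ of the gap is probably not optimal. It cannot be replaced by
$(1+\log g)^{-\delta}$ for every $\delta>0$, as one sees from layers of width about
$\sqrt{\log t}$ with all edges between consecutive layers. A criterion at the
logarithmic scale might also cover the lattices stretched in one direction only, for
which polynomial tails suffice \cite{HSST2}.

Finally, our proof uses that the vertices are independent once the environment is
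known. Is there an analogue of \eqref{e:spread} for coordinate percolation models, such
as Winkler's, in which the environment determines the whole configuration?

\end{document}
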